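\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\RNNI}{\mathrm{RNNI}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\inv}{inv}

\title{The Average Distance Between Ranked Phylogenetic Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{ranked tree} with $n$ leaves is a maximal chain in the lattice of partitions of an $n$-element set, and a \emph{ranked nearest neighbor interchange} replaces one partition in the chain. We prove that the number of interchanges needed to connect two independent uniform ranked trees is asymptotic to $\frac5{12}n^2$, which is five sixths of the diameter, and that it has Gaussian fluctuations of order $n^{3/2}$. We also determine the typical distance between randomly labeled ranked trees of arbitrary shapes.
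\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: distances between random trees}

To decide whether two evolutionary trees are significantly close, one needs to know how far apart two random trees are. Finding this distribution is a standard problem for every metric on trees; see Steel and Penny~\cite{SP}. For the Robinson--Foulds metric the distribution is well understood~\cite{BS}, and mean squares are known for the path-difference and cophenetic metrics~\cite{SP,CMR}.

Less is known about the metrics that count rearrangement moves. For subtree prune and regraft, Atkins and McDiarmid~\cite{AM} showed that the mean distance is $n-\Theta(n^{2/3})$. For nearest neighbor interchange it has order $n\log n$~\cite{STT,LTZ}, and the distance itself is NP-hard to compute~\cite{DG}.

Gavryushkin, Whidden, and Matsen~\cite{GWM} adapted nearest neighbor interchange to trees whose branching events are ordered in time, as they are in coalescent theory. Collienne and Gavryushkin~\cite{CG} proved that the resulting \emph{RNNI distance} can be computed in polynomial time. Its diameter and radius were found by Collienne, Elmes, Fischer, Bryant, and Gavryushkin~\cite{CEFBG}, and it has since been used to summarize samples of trees~\cite{BCG}; see also the thesis~\cite{Col}. To our knowledge, its distribution has remained open, even as regards the leading term of the mean. Here we find both that term and the limit law.

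\subsection{Ranked trees}

Throughout, $m=n-1$. Order the partitions of $[n]$ by refinement, write $\vee$ for the join, and let $\rk(X)$ be $n$ minus the number of blocks of $X$. A \emph{ranked tree} is a chain
\[T=(T_0<T_1<\dots<T_m)\]
of partitions with $\rk(T_i)=i$. Thus $T_i$ is obtained from $T_{i-1}$ by merging two blocks; this merge is the internal node of rank $i$ in the corresponding binary tree. There are $n!\,(n-1)!/2^{n-1}$ ranked trees, and the uniform distribution on them is the law of the jump chain of Kingman's coalescent~\cite{King}.

The graph $\RNNI(n)$ has the ranked trees as its vertices, and two trees are adjacent if they differ in exactly one partition. If merges $i$ and $i+1$ involve four different blocks of $T_{i-1}$, then changing $T_i$ exchanges their ranks. If they involve three, then changing $T_i$ is a nearest neighbor interchange. These are the two kinds of moves in~\cite{GWM,CG}. We write $d$ for the distance in this graph, whose diameter is $\binom{n-1}2$~\cite{CEFBG}. Let $D_n$ be the distance between two independent uniform ranked trees.

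\begin{example}
The graph $\RNNI(3)$ is a triangle, so $\E[D_3]=\frac23$. In $\RNNI(4)$, the trees
\[1|2|3|4<12|3|4<12|34<1234\qquad\text{and}\qquad 1|2|3|4<13|2|4<13|24<1234\]
are at distance $3$, which is the diameter.
\end{example}

\subsection{Uniform trees}

Our first result gives the mean.

\begin{theorem}\label{thm:mean}
We have
\[\E[D_n]=\frac5{12}\,n^2+O(n^{7/5}\log n).\]
\end{theorem}

In Section~\ref{sec:clt}, we find the asymptotic distribution.

\begin{theorem}\label{thm:clt}
There is a constant $\sigma>0$ such that
\[\frac{D_n-\frac5{12}n^2}{n^{3/2}}\]
converges to the normal law $\mathcal N(0,\sigma^2)$, with convergence of all moments.
\end{theorem}

The variance $\sigma^2$ is the limit of the finite sums in~\eqref{eq:sigmaL}; we have no closed form for it.

The proofs replace a pair of trees $(T,R)$ by a single object. Put
\begin{equation}\label{eq:Nij}
N_{ij}=i+j-\rk(T_i\vee R_j)\qquad(0\le i,j\le m).
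\end{equation}
There is a permutation $w$ of $[m]$, the \emph{Jordan--H\"older permutation} of the two chains, such that $N_{ij}=\#\{a\le i:w(a)\le j\}$. By a theorem of Abels~\cite{Abels}, $d(T,R)$ is the number of inversions of $w$. For uniform trees, we read $w$ off from percolation on the union of two random paths, and this gives its limit shape. Let
\[\Omega=\{(s,t)\in(0,1)^2:4st>(1-s)(1-t)\}.\]
We will see that the equations
\begin{equation}\label{eq:param}
s=\frac{1-p}{1-pq^2},\qquad t=\frac{1-q}{1-p^2q}
\end{equation}
define a bijection $(p,q)\mapsto(s,t)$ from $(0,1)^2$ to $\Omega$.

\begin{theorem}\label{thm:shape}
Let $T$ and $R$ be independent uniform ranked trees. For each $(s,t)\in(0,1)^2$, the ratio $N_{\lfloor ms\rfloor,\lfloor mt\rfloor}/n$ converges in probability to
\begin{equation}\label{eq:C}
C(s,t)=\begin{cases}(1-p)(1-q)(1-pq)&\text{if }(s,t)\in\Omega,\\0&\text{otherwise.}\end{cases}
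\end{equation}
\end{theorem}

In the terminology of~\cite{HKMRS}, $w$ converges to the permuton with distribution function $C$. Although $C$ is only algebraic in $s$ and $t$, the integral that counts inversions becomes polynomial in the coordinates $(p,q)$. This is why the constant in Theorem~\ref{thm:mean} is rational.

\subsection{Trees of other shapes}

A second natural null model keeps two given trees and permutes the leaf labels of one of them at random. The \emph{profile} of a ranked tree $T$ is the function
\[(s,z)\longmapsto\frac1n\sum_{A\in T_{\lfloor ms\rfloor}}z^{|A|}\qquad(0\le s\le1,\ 0\le z<1).\]
Every sequence of trees with $n\to\infty$ has a subsequence whose profiles converge pointwise, since each merge changes the profile by at most $2/n$. A limit profile is a power series in $z$, and we extend it and its derivative to $z=1$ by continuity.

\begin{theorem}\label{thm:general}
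Let $T^{(n)}$ and $R^{(n)}$ be ranked trees whose profiles converge pointwise to $f_s(z)$ and $g_t(z)$, and let $\pi$ be a uniform permutation of $[n]$. Put
\[C_{f,g}(s,t)=s+t-1+f_s(v)+g_t(u)-uv,\]
where $(u,v)$ is the smallest solution in $[0,1]^2$ of $u=f_s'(v)$, $v=g_t'(u)$. Then $C_{f,g}$ is the distribution function of a probability measure on $[0,1]^2$ with uniform marginals, and
\[\frac{d(T^{(n)},\pi R^{(n)})}{n^2}\longrightarrow\frac12-\int C_{f,g}\,dC_{f,g}\qquad\text{in probability.}\]
\end{theorem}

A ranked tree is a \emph{caterpillar} if each of its partitions has at most one block that is not a singleton. Caterpillars turn out to be asymptotically the most central trees.

\begin{corollary}\label{cor:central}
Let $\pi$ be a uniform permutation and $\mathbf R$ a uniform ranked tree. Then
\[\min_{T,R}\E[d(T,\pi R)]\sim\frac{n^2}4\qquad\text{and}\qquad\min_T\E[d(T,\mathbf R)]\sim\frac{n^2}3,\]
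and caterpillars attain both minima asymptotically.
\end{corollary}

Caterpillars have received separate attention in~\cite{CEFBG,Col}; the point of the corollary is that its lower bounds hold for all shapes.

\section{Permutations and pairs of paths}\label{sec:model}

\subsection{The Jordan--H\"older permutation}

The next statement is the case of the partition lattice in Abels's theorem on semimodular lattices~\cite{Abels}. We include a proof; the moves it makes are those of the algorithm in~\cite{CG}.

\begin{proposition}\label{prop:JH}
For any ranked trees $T$ and $R$, there is a unique permutation $w$ of $[m]$ such that $N_{ij}=\#\{a\le i:w(a)\le j\}$ for all $i,j$. Moreover, $d(T,R)=\inv(w)$.
\end{proposition}

\begin{proof}
The difference $N_{ij}-N_{i-1,j}$ is $1$ if $T_{i-1}\vee R_j=T_i\vee R_j$, and is $0$ otherwise. It is nondecreasing in $j$, equals $0$ for $j=0$, and equals $1$ for $j=m$. Let $w(i)$ be the first $j$ for which it is $1$. This gives the formula for $N_{ij}$, and $w$ is a permutation because $N_{mj}=j$. Note that $w$ is the identity if and only if $N_{ii}=i$ for all $i$, that is, if and only if $T=R$.

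Changing $T_i$ affects only row $i$ of $(N_{ij})$. It therefore either preserves $w$ or exchanges $w(i)$ and $w(i+1)$. Hence $d(T,R)\ge\inv(w)$.

Now suppose that $w$ is not the identity. Let $j$ be minimal with $w(j)\ne j$, and define $i\ge j$ by $w(i+1)=j$. Then $w(i)>j$. Since $N_{i-1,j}=j-1$ and $N_{i+1,j}=j$, the partition $X=T_{i-1}\vee R_j$ has rank $i$, and $T_{i+1}\vee R_j=T_{i+1}$. Thus $T_{i-1}<X<T_{i+1}$. Replacing $T_i$ by $X$ raises $N_{ij}$ from $j-1$ to $j$, so it exchanges $w(i)$ and $w(i+1)$ and removes one inversion. By induction, $d(T,R)\le\inv(w)$.
\end{proof}

\subsection{Two random paths}

Take two independent uniform orderings of $[n]$, and regard them as directed Hamiltonian paths, one red and one blue. Their union is a multigraph $G$ with $m$ edges of each color. Give the edges independent labels $U_e$, uniform on $[0,1]$.

Inserting the red edges in increasing order of their labels and recording the connected components produces a ranked tree $T$. This is a classical representation of the coalescent (see~\cite{Ald}). The tree is uniform because each ranked tree comes from exactly $2^m$ pairs consisting of a vertex order and an edge order: at each merge, one chooses which block lies on the left. The blue edges give an independent uniform tree $R$, and from now on we take $D_n=d(T,R)$.

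Let $G(s,t)$ be the spanning subgraph formed by the red edges with label at most $s$ and the blue edges with label at most $t$. Let $K(s,t)$ be its number of components, and let
\begin{equation}\label{eq:cycle}
N(s,t)=\#\{\text{edges of }G(s,t)\}-n+K(s,t)
\end{equation}
be its cycle rank. If $G(s,t)$ has $i$ red and $j$ blue edges, then its components are the blocks of $T_i\vee R_j$, so $N(s,t)=N_{ij}$.

Call the $i$th red edge and the $w(i)$th blue edge, in the order of labels, \emph{partners}. Let $\Xi$ be the sum of unit masses at the $m$ points $(U_e,U_f)$, where $e$ is red and $f$ is its partner. By Proposition~\ref{prop:JH},
\begin{equation}\label{eq:Xi}
N(s,t)=\Xi([0,s]\times[0,t]).
\end{equation}

For an edge $e$ of $G$, put $b_e(s,t)=1$ if the ends of $e$ lie in different components of $G(s,t)-e$, and $b_e(s,t)=0$ otherwise. For fixed $s$ and $t$, this does not depend on $U_e$. If $e$ is red with partner $f$, then
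\begin{equation}\label{eq:partner}
b_e(U_e,t)=\one[t<U_f]\qquad\text{and}\qquad b_f(s,U_f)=\one[s<U_e].
\end{equation}

\begin{proposition}\label{prop:bridges}
With sums over all red edges $e$ and all blue edges $f$, we have
\[D_n=\sum_{e,f}b_e(U_e,U_f)\,b_f(U_e,U_f)\qquad\text{and}\qquad\sum_{e,f}b_e(U_e,U_f)=\sum_{e,f}b_f(U_e,U_f)=\binom m2.\]
\end{proposition}

\begin{proof}
Let $e$ be the $i$th red edge and $f$ the $j$th blue edge. By~\eqref{eq:partner}, the two factors are $\one[j<w(i)]$ and $\one[i<w^{-1}(j)]$. Both are $1$ exactly when the positions $i$ and $w^{-1}(j)$, in this order, form an inversion. The other two sums are $\sum_i(w(i)-1)$ and $\sum_j(w^{-1}(j)-1)$.
\end{proof}

We use two standard inequalities~\cite[Theorems 3.1 and 6.2]{BLM} for a function $X$ of $r$ independent variables. The Efron--Stein inequality states that $\Var(X)\le\frac12\sum_i\E[(X-X^{(i)})^2]$, where $X^{(i)}$ is obtained by resampling the $i$th variable. McDiarmid's inequality states that if each variable can change $X$ by at most $c$, then $\PP(|X-\E X|>x)\le2\exp(-2x^2/(rc^2))$.

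\begin{proposition}\label{prop:lip}
The measure $\Xi$ can be realized as a function of at most $3n$ independent variables, in such a way that changing one of them changes each $N(s,t)$ by at most $3$. In particular, $\Var(N(s,t))=O(n)$.
\end{proposition}

\begin{proof}
By relabeling the vertices, we may fix the red path. Order the blue path by independent uniform keys at the vertices, and attach to each vertex the label of its outgoing blue edge. Changing one key or one label deletes at most three labeled edges and inserts at most three. Inserting an edge raises the cycle rank by $0$ or $1$.
\end{proof}

\section{Percolation on a two-colored tree}\label{sec:tree}

Let $\TT$ be the infinite tree in which each vertex has one incoming and one outgoing edge of each color. Fix $(s,t)\in(0,1)^2$. Declare the edges \emph{open} independently, red ones with probability $s$ and blue ones with probability $t$.

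\begin{definition}
Let $e$ be an edge of $\TT$ and $x$ one of its ends. The \emph{branch} at $(e,x)$ is the open component of $x$ in $\TT-e$. It is called red or blue according to the color of $e$, and its \emph{size} is its number of vertices. Let $\alpha$ and $\alpha_L$ be the probabilities that a red branch is finite and that it has size at most $L$. Define $\beta$ and $\beta_L$ likewise for blue branches, and put
\[F=(1-\alpha)^2,\qquad F^*=(1-\beta)^2,\qquad F_L=(1-\alpha_L)^2,\qquad F_L^*=(1-\beta_L)^2.\]
\end{definition}

We write $\iint$ for the integral over $(0,1)^2$ with respect to $ds\,dt$, and we set
\[\lambda=\frac{4st}{(1-s)(1-t)}.\]

\subsection{Infinite branches}

Put $p=1-s+s\alpha$ and $q=1-t+t\beta$. These are the probabilities that a given red or blue edge, followed in a given direction, does not start an infinite open path. Decomposing a branch at its first vertex gives $\alpha=pq^2$ and $\beta=p^2q$, whence
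\begin{equation}\label{eq:fixed}
p=\frac{1-s}{1-sq^2},\qquad q=\frac{1-t}{1-tp^2}.
\end{equation}

\begin{proposition}\label{prop:mu}
The equations~\eqref{eq:param} define a diffeomorphism from $(0,1)^2$ to $\Omega$. The function $C$ in~\eqref{eq:C} is the distribution function of an absolutely continuous probability measure $\mu$ that is carried by $\Omega$ and has uniform marginals. Moreover, $C(s,t)=\int_0^sF(u,t)\,du$, and
\begin{equation}\label{eq:integrals}
\iint F=\iint F^*=\frac12,\qquad\iint(1-F)(1-F^*)=\iint FF^*=\frac5{12}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\varphi_s(z)=(1-s)/(1-sz^2)$. A red edge starts a run of open red edges of geometric length, and each vertex on the run carries two blue edges. The same holds with the colors exchanged. Therefore $p$ is the extinction probability of a Galton--Watson process with strictly convex offspring generating function $\varphi_s\circ\varphi_t$, whose mean is $\lambda$.

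It follows that $p=q=1$ outside $\Omega$, where~\eqref{eq:fixed} has no solution in $(0,1)^2$. On $\Omega$, the pair $(p,q)$ is the unique solution in $(0,1)^2$. It depends smoothly on $(s,t)\in\Omega$, because $(\varphi_s\circ\varphi_t)'(p)<1$. It is continuous across the curve $\lambda=1$, because there the only fixed point in $[0,1]$ is $1$. Solving~\eqref{eq:fixed} for $s$ and $t$ gives~\eqref{eq:param}, which maps $(0,1)^2$ into itself. This proves the first assertion.

On $\Omega$ we have $F=(1-pq^2)^2$ and $F^*=(1-p^2q)^2$. Differentiating~\eqref{eq:param} gives
\begin{equation}\label{eq:forms}
\begin{aligned}
F\,ds&=-(1-q^2)\,dp+2pq(1-p)\,dq,\\
F^*\,dt&=2pq(1-q)\,dp-(1-p^2)\,dq.
\end{aligned}
\end{equation}
The sum of the right-hand sides is the differential of $(1-p)(1-q)(1-pq)$. Since $C$ is continuous and vanishes off $\Omega$, we get $C(s,t)=\int_0^sF(u,t)\,du$.

For fixed $s$, the function $t\mapsto F(s,t)$ is continuous and nondecreasing, is smooth except at one point, and vanishes off $\Omega$. It tends to $1$ as $t\to1$, since $p$ stays away from $1$ and so $q\to0$ by~\eqref{eq:fixed}. Hence $C$ is the distribution function of the measure $\mu$ with density $\partial_tF$, and the first marginal of $\mu$ is uniform. So is the second, by symmetry. In particular, $\iint F=\int_0^1t\,dt=\frac12$, and likewise for $F^*$. This also gives $\iint(1-F)(1-F^*)=\iint FF^*$.

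Finally, the determinant of the coefficients in~\eqref{eq:forms} is positive, and changing variables yields
\[\iint FF^*=\int_0^1\!\!\int_0^1\Big((1-p^2)(1-q^2)-4p^2q^2(1-p)(1-q)\Big)\,dp\,dq=\frac49-\frac1{36}=\frac5{12}.\qedhere\]
\end{proof}

\subsection{Finite branches}

The error term in Theorem~\ref{thm:mean} depends on how rare large finite branches are. Let $\pi_{a,c}(s,t)$ be the probability that a red branch has exactly $a$ red and $c$ blue edges, so that its size is $k=a+c+1$.

\begin{proposition}\label{prop:count}
We have
\[\pi_{a,c}=\frac1{a+1}\binom{a+2c+1}a\binom{c+2a+1}c\,s^a(1-s)^{2c+1}\,t^c(1-t)^{2a+2},\]
and $\iint\pi_{a,c}\le2/k^3$. Consequently, the probability that a branch of either color has size $k$ has integral at most $2/k^2$.
\end{proposition}

\begin{proof}
Mark red edges by $x$ and blue edges by $y$. The generating function of the possible finite red branches is $\mathcal P\mathcal Q^2$, where
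\[\mathcal P=1+x\mathcal P\mathcal Q^2,\qquad\mathcal Q=1+y\mathcal P^2\mathcal Q.\]
The series $\zeta=x\mathcal Q^2$ satisfies $\zeta=x\big(1-y(1-\zeta)^{-2}\big)^{-2}$, and $x\mathcal P\mathcal Q^2=\zeta/(1-\zeta)$. By Lagrange inversion,
\[[x^{a+1}y^c]\frac\zeta{1-\zeta}=\frac1{a+1}\binom{c+2a+1}c[\zeta^a](1-\zeta)^{-2c-2}=\frac1{a+1}\binom{c+2a+1}c\binom{a+2c+1}a.\]
Apart from the deleted edge, such a branch has $2c+1$ red and $2a+2$ blue edges on its boundary. This gives the formula. Evaluating two beta integrals, we find
\[\iint\pi_{a,c}=\frac2{(a+2c+2)(c+2a+2)(c+2a+3)}\le\frac2{k^3}.\]
There are $k$ pairs $(a,c)$ for each $k$, and the two colors play symmetric roles.
\end{proof}

\begin{proposition}\label{prop:tail}
For $L\ge2$, we have $0\le\iint(F_L-F)=\iint(F_L^*-F^*)=O(L^{-3/2})$.
\end{proposition}

\begin{proof}
We first show that, uniformly in $s$ and $t$,
\begin{equation}\label{eq:survive}
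1-\alpha_L=O\big(|\log\lambda|+(Ls)^{-1/2}+(Lt)^{-1/2}\big).
\end{equation}
Let $\varepsilon=1/L$ and $z=1-\varepsilon$. Let $\hat\alpha$ and $\hat\beta$ be the expectations of $z^{\mathrm{size}}$ for a red and a blue branch, with $z^\infty=0$. Put $\hat p=1-s+s\hat\alpha$ and $\hat q=1-t+t\hat\beta$. Then $\hat\alpha=z\hat p\hat q^2$ and $\hat\beta=z\hat p^2\hat q$, and solving for $s$ and $t$ gives
\[\frac1\lambda=\hat p\hat q\cdot\frac{1-z\hat p^2}{2(1-\hat p)}\cdot\frac{1-z\hat q^2}{2(1-\hat q)}\le\hat p\hat q\,\exp\Big(\frac\varepsilon{1-\hat p}+\frac\varepsilon{1-\hat q}\Big).\]
Set $\xi=1-z\hat p\hat q$. Both $1-\hat\alpha$ and $1-\hat\beta$ lie in $[\xi,2\xi]$, so $1-\hat p\ge s\xi$ and $1-\hat q\ge t\xi$. Using $-\log z\le2\varepsilon$, we obtain
\[\xi\le-\log(z\hat p\hat q)\le|\log\lambda|+\frac{2\varepsilon}\xi\Big(\frac1s+\frac1t\Big).\]
Hence $\xi\le|\log\lambda|+\sqrt{2\varepsilon(1/s+1/t)}$. Since $(1-\alpha_L)(1-z^L)\le1-\hat\alpha\le2\xi$, this proves~\eqref{eq:survive}.

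Now fix $a$ and $c$ with $k>L$, and put $\nu=\min(a,c)+1$. Under the probability density proportional to $\pi_{a,c}$, we can write
\[\frac s{1-s}=\frac{\Gamma_{a+1}}{\Gamma_{2c+2}},\qquad\frac t{1-t}=\frac{\Gamma_{c+1}}{\Gamma_{2a+3}},\]
with four independent gamma variables of the indicated shapes. For $r\ge1$, both $\E|\log(\Gamma_r/r)|$ and $\E[\Gamma_r^{-1/2}]$ are $O(r^{-1/2})$. Replacing each $\Gamma_r$ by $r$ turns $\lambda$ into $(2a+2)/(2a+3)$. Therefore $|\log\lambda|$ has mean $O(\nu^{-1/2})$, while $s^{-1/2}$ and $t^{-1/2}$ have mean $O(\sqrt{k/\nu})$. By~\eqref{eq:survive} and Proposition~\ref{prop:count},
\[\iint(1-\alpha_L)\,\pi_{a,c}=O\Big(k^{-3}\sqrt{k/(L\nu)}\Big).\]
Summing over $a+c=k-1$ gives $O(k^{-2}L^{-1/2})$, and summing over $k>L$ gives $O(L^{-3/2})$. The result follows because $0\le F_L-F\le2(1-\alpha_L)(\alpha-\alpha_L)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:mean} and~\ref{thm:shape}}\label{sec:mean}

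An edge is a bridge whenever it cuts off a small component, and this can be checked locally. The exact sums in Proposition~\ref{prop:bridges} will show that almost all bridges are of this kind.

\subsection{Local explorations}

Each vertex of $G$ has four \emph{slots}, one for each color and direction. A slot holds one edge, except at the ends of the two paths, where it is empty. Suppose that we have revealed $r\le n/2$ edges of one path. They divide $[n]$ into $n-r$ directed fragments, and the path is a uniform ordering of these fragments. Hence
\begin{equation}\label{eq:slot}
\text{an unrevealed slot is empty, or leads to a prescribed vertex, with probability at most $2/n$ each.}
\end{equation}
In particular, for each fixed radius, the expected number of vertices whose ball in $G$ is not isomorphic to the ball in $\TT$ is $O(1)$. We call this fact \emph{local convergence}.

\begin{definition}
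Fix an integer $L$ with $2\le L\le n/100$, a set of open edges of $G$, an edge $e$, and an end $x$ of $e$. The \emph{exploration} from $(e,x)$ starts with both ends of $e$ marked as seen, and with a queue containing the three other slots of $x$. At each step, it removes the first slot from the queue and follows it. If the slot is empty or leads to a vertex it has already seen, the exploration aborts. Otherwise it marks the new vertex as seen and, if the edge is open, appends the three other slots of that vertex to the queue. The exploration \emph{succeeds} if it empties the queue within $3L$ steps without aborting.
\end{definition}

Let $a_e$ be the indicator that at least one of the two explorations from $e$ succeeds, and write $a_e(s,t)$ when the open edges are those of $G(s,t)$. A successful exploration finds the entire component of $x$ after deletion of $e$. This component has at most $L$ vertices and does not contain the other end of $e$. Thus $a_e(s,t)\le b_e(s,t)$. In $\TT$, the same procedure never aborts; it succeeds exactly when the branch has size $k\le L$, and it then takes $3k$ steps.

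\begin{proposition}\label{prop:couple}
Given $G$, let $e$ and $f$ be an independently and uniformly chosen red edge and blue edge. Let the open edges be those of $G(s,t)$, with or without $e$ and $f$ added. Let $X_1,X_2$ and $X_3,X_4$ be the success indicators of the explorations from $e$ and from $f$, and put $x_1=x_2=\alpha_L$ and $x_3=x_4=\beta_L$. Then, for every $J\subseteq\{1,2,3,4\}$,
\[\iint\E\,\bigg|\,\E\Big[\prod_{i\in J}X_i\,\Big|\,G,e,f\Big]-\prod_{i\in J}x_i\,\bigg|=O\Big(\frac{L\log L}n\Big).\]
\end{proposition}

\begin{proof}
The edges $e$ and $f$ share a vertex with probability $O(1/n)$, so we may assume that they do not. Take four independent branches in $\TT$ of the appropriate colors, independent of $(G,e,f)$, and let $k_1,\dots,k_4$ be their sizes.

Run the explorations indexed by $J$ one after another in $G$, stopping if one of them does not succeed. Call a step a \emph{collision} if its slot is empty, or leads to an end of $e$ or $f$, or leads to a vertex seen by any of the explorations so far. Before the first collision, each step examines a new edge other than $e$ and $f$. We may therefore copy the state of this edge from the corresponding edge of $\TT$. All remaining edge states are sampled independently.

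Under this coupling, $\prod_JX_i$ and $\prod_J\one[k_i\le L]$ agree if there is no collision. Suppose that the first collision occurs in exploration $i$. If it makes that exploration abort and $k_i>L$, then both products are $0$. So the products can differ only in the following two cases.
\begin{enumerate}
\item We have $k_i\le L$, and the slot is empty or leads to a vertex seen by exploration $i$.
\item The slot leads to an end of $e$ or $f$, or to a vertex seen by an earlier exploration $j$. Every such $j$ has $k_j\le L$.
\end{enumerate}
Condition on the four branches, and reveal $G$ step by step. For each $i$, case (1) involves at most $3k_i$ steps with at most $3k_i+3$ bad outcomes each. Case (2) involves at most $12L$ steps with at most $4+3\sum_jk_j\one[k_j\le L]$ bad outcomes each. By~\eqref{eq:slot}, the products differ with probability
\[O\bigg(\frac Ln\Big(1+\sum_{j=1}^4\E\big[k_j\one[k_j\le L]\big]\Big)\bigg).\]
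This bounds the integrand in the statement. Its integral is $O(L\log L/n)$ by Proposition~\ref{prop:count}.
\end{proof}

\subsection{Counting bridges}

Put
\[\delta=L^{-3/2}+\frac{L\log L}n.\]
We have $a_e=1-(1-X_1)(1-X_2)$ and $a_f=1-(1-X_3)(1-X_4)$. By Propositions~\ref{prop:tail} and~\ref{prop:couple}, the conditional expectations of
\begin{equation}\label{eq:three}
a_e,\quad a_f,\quad a_ea_f\qquad\text{are approximated by}\qquad1-F,\quad1-F^*,\quad(1-F)(1-F^*),
\end{equation}
in the sense that the absolute errors, integrated over $(s,t)$ and averaged over $(G,e,f)$, are $O(\delta)$.

\begin{proposition}\label{prop:local}
If $e$ is a uniformly chosen edge of either color, then
\begin{equation}\label{eq:nonlocal}
\iint\E\big[b_e(s,t)-a_e(s,t)\big]=O(\delta).
\end{equation}
Moreover,
\begin{equation}\label{eq:quenched}
\E\,\Big|\,\E[D_n\mid G]-\tfrac5{12}n^2\Big|=O(n^{7/5}\log n).
\end{equation}
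\end{proposition}

\begin{proof}
By~\eqref{eq:partner}, the sum of $\int_0^1b_e(U_e,t)\,dt$ over the red edges $e$ is the sum of the blue labels. Taking expectations, we get $\iint\E[b_e]=\frac12$ for a uniform red edge. On the other hand, $\iint\E[a_e]=\frac12+O(\delta)$ by~\eqref{eq:three} and~\eqref{eq:integrals}. This proves~\eqref{eq:nonlocal}, the blue case being symmetric.

Next, we have $0\le b_eb_f-a_ea_f\le(b_e-a_e)+(b_f-a_f)$. Proposition~\ref{prop:bridges} therefore gives
\[0\le D_n-\sum_{e,f}a_ea_f\le2\binom m2-\sum_{e,f}a_e-\sum_{e,f}a_f,\]
where each term is evaluated at $(U_e,U_f)$. Given $U_e=s$ and $U_f=t$, the graph $G(U_e,U_f)$ is distributed as $G(s,t)$ with $e$ and $f$ added. By~\eqref{eq:three} and~\eqref{eq:integrals}, the conditional expectations of the three sums given $G$ are $\frac5{12}m^2$, $\frac12m^2$, and $\frac12m^2$, up to errors of mean absolute value $O(n^2\delta)$. Choosing $L=\lceil n^{2/5}\rceil$ gives~\eqref{eq:quenched}.
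\end{proof}

Theorem~\ref{thm:mean} is immediate from~\eqref{eq:quenched}.

For Theorem~\ref{thm:shape}, note that~\eqref{eq:Xi} and~\eqref{eq:partner} give
\[N(s,t)=\sum_{e\text{ red}}\one[U_e\le s]\big(1-b_e(U_e,t)\big).\]
Thus $\E[N(s,t)]/m=\int_0^s(1-\E[b_e(u,t)])\,du$ for a uniform red edge $e$. By~\eqref{eq:three} and~\eqref{eq:nonlocal} with $L=\lceil n^{2/5}\rceil$, this converges to $\int_0^sF(u,t)\,du=C(s,t)$ in $L^1(dt)$, for each $s$. The functions are monotone in $t$ and the limit is continuous, so the convergence is pointwise. Proposition~\ref{prop:lip} now shows that
\begin{equation}\label{eq:LLN}
N(s,t)/m\longrightarrow C(s,t)\qquad\text{in probability.}
\end{equation}
Finally, $G(s,t)$ has $ms+o(n)$ red edges and $mt+o(n)$ blue edges in probability, and $N_{ij}$ is $1$-Lipschitz in each index. This proves Theorem~\ref{thm:shape}. \qed

\section{Gaussian fluctuations}\label{sec:clt}

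We now prove Theorem~\ref{thm:clt}. We replace $D_n$ by a linear function of the component counts $K(s,t)$, and then approximate that function by a sum of local terms. By~\eqref{eq:quenched}, the choice of $G$ contributes nothing at scale $n^{3/2}$, so we center conditionally on $G$ and write $\overline X=X-\E[X\mid G]$.

\subsection{Linearization}

For finite signed measures on $[0,1]^2$, define the symmetric bilinear form
\[B(\nu,\nu')=\int\!\!\int\one[(s-s')(t-t')<0]\,d\nu(s,t)\,d\nu'(s',t').\]
Then $D_n=\frac12B(\Xi,\Xi)$ by Proposition~\ref{prop:JH}. If $\nu$ has distribution function $M$, then
\begin{equation}\label{eq:B}
B(\nu,\nu')=\int\Big(M(s-,1)-M(s-,t)+M(1,t-)-M(s,t-)\Big)\,d\nu'(s,t).
\end{equation}
Put $\Delta=\Xi-m\mu$, $Z=B(\Xi,\mu)$, and $H=\frac12B(\Delta,\Delta)$. By bilinearity,
\begin{equation}\label{eq:decomp}
\overline{D_n}=m\overline Z+\overline H.
\end{equation}
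The number of edges of $G(s,t)$ is $N(s,1)+N(1,t)$, and its integral against $\mu$ is $\sum_e(1-U_e)$. Since $\mu$ is absolutely continuous,~\eqref{eq:cycle} and~\eqref{eq:B} give
\begin{equation}\label{eq:Z}
Z=2+\sum_eU_e-2\int K(s,t)\,d\mu.
\end{equation}

\begin{proposition}\label{prop:H}
We have $\E[\overline H^{\,2}]=o(n^3)$.
\end{proposition}

\begin{proof}
Call $W\subseteq[0,1]^2$ an \emph{up-set} if it is closed under increasing either coordinate. Divide the square into a $k\times k$ grid. Each diagonal of slope $1$ contains at most one cell meeting both $W$ and its complement, so these cells have total area at most $2/k$. Let $\omega_k$ be the largest $\mu$-measure of a union of cells of area at most $2/k$. Then $\omega_k\to0$ by absolute continuity, and every up-set satisfies
\[|\Delta(W)|\le\rho:=m\,\omega_k+\sum_{\text{cells }Q}|\Delta(Q)|.\]
We have $\rho\le3m$, and $\rho/m\to\omega_k$ in probability by~\eqref{eq:LLN}.

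Resample the label of one edge $e$, and mark the resulting objects with a prime. The function $N$ exceeds the cycle rank of $G(s,t)-e$ by the indicator of an up-set: the set of $(s,t)$ for which $e$ is present and its ends are connected without it. The same is true of $N'$. Thus $N-N'$ is a difference of two indicators of up-sets. Consequently, for $\nu=\Xi-\Xi'$, the integrand in~\eqref{eq:B} is a signed sum of eight such indicators. It follows that
\[|H-H'|=\tfrac12\big|B(\Xi-\Xi',\Delta+\Delta')\big|\le4(\rho+\rho').\]
The Efron--Stein inequality for the $2m$ labels, applied conditionally on $G$, gives $\E[\overline H^{\,2}]\le64m\,\E[\rho^2]$. Hence $\limsup n^{-3}\E[\overline H^{\,2}]\le64\,\omega_k^2$ for every $k$.
\end{proof}

\subsection{Asymptotic normality}

Fix $L\ge2$. Let $K_L(s,t)$ be the number of components of $G(s,t)$ with at most $L$ vertices, and define $Z_L$ by replacing $K$ with $K_L$ in~\eqref{eq:Z}.

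\begin{proposition}\label{prop:trunc}
We have
\[\lim_{L\to\infty}\limsup_{n\to\infty}\frac1n\E\big[(\overline Z-\overline{Z_L})^2\big]=0.\]
\end{proposition}

\begin{proof}
The difference $K-K_L$ counts the components with more than $L$ vertices. Switching the state of an edge $e$ changes it by at most $1$. A change occurs only if the ends of $e$ lie in different components of $G(s,t)-e$, and either both components have more than $L$ vertices or one of them has size in $(L/2,L]$. Let $\eta(s,t)$ be the probability of this event for a uniform edge of $G$. By Jensen's inequality and the Efron--Stein inequality,
\[\E\big[(\overline Z-\overline{Z_L})^2\big]\le4\int\E\big[\Var(K-K_L\mid G)\big]\,d\mu\le8m\int\eta\,d\mu.\]

In the first case, $b_e-a_e=1$, so by~\eqref{eq:nonlocal} its contribution to $\limsup_n\iint\eta$ is $O(L^{-3/2})$. By local convergence and Proposition~\ref{prop:count}, the second case contributes $O(1/L)$. Since $0\le\eta\le1$ and $\mu$ is absolutely continuous, it follows that $\limsup_n\int\eta\,d\mu\to0$ as $L\to\infty$.
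\end{proof}

For a vertex $x$, let $k_x(s,t)$ be the size of its component in $G(s,t)$, and put
\[h_x=\frac12\sum_{e\ni x}U_e-2\int\frac{\one[k_x\le L]}{k_x}\,d\mu.\]
Then $Z_L=2+\sum_xh_x$. We have $|h_x|\le2$, and $h_x$ depends only on the labels in the ball of radius $L$ around $x$. The same formula defines $h_x$ on $\TT$ with independent uniform edge labels. Fixing a vertex $o$ of $\TT$, we set
\begin{equation}\label{eq:sigmaL}
\sigma_L^2=\sum_{x\in\TT}\Cov(h_o,h_x),
\end{equation}
a sum with finitely many nonzero terms. The variable $\Var(Z_L\mid G)/n$ is bounded, and by local convergence it tends to $\sigma_L^2$ in probability.

We use the following bound of Janson~\cite{Jan}. If $n$ uniformly bounded random variables have a dependency graph of bounded degree, then for each fixed $r$ the $r$th cumulant of their sum is $O(n)$. Given $G$, this applies to the $h_x$, with constants that do not depend on $G$. So the conditional cumulants of $\overline{Z_L}/\sqrt n$ of order at least $3$ tend to $0$ uniformly. By the method of moments, $\overline{Z_L}/\sqrt n$ converges in distribution to $\mathcal N(0,\sigma_L^2)$.

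By Proposition~\ref{prop:trunc} and the triangle inequality in $L^2$, the sequence $(\sigma_L)$ is Cauchy. Let $\sigma$ be its limit. The same proposition allows us to exchange the limits in $n$ and $L$ (see~\cite[Theorem 3.2]{Bil}), so $\overline Z/\sqrt n$ converges in distribution to $\mathcal N(0,\sigma^2)$. By~\eqref{eq:quenched},~\eqref{eq:decomp}, and Proposition~\ref{prop:H}, so does $n^{-3/2}(D_n-\frac5{12}n^2)$.

\subsection{Positivity of the variance}

\begin{proposition}
We have $\displaystyle\sigma\ge6\int s^2(1-s)^2\,q^2F\,d\mu>0$.
\end{proposition}

\begin{proof}
Let $Y=\sum(U_e-\frac12)(U_{e'}-\frac12)$, where the sum runs over the $n-2$ pairs of consecutive red edges. Its terms are orthogonal, so $\E[Y^2]=(n-2)/144$. Also $\E[Y\mid G]=0$, and $Y$ is orthogonal to $\sum_eU_e$.

Fix one pair $e,e'$ and all the other labels. Then $K_L(s,t)$ is a multilinear function of $\one[U_e\le s]$ and $\one[U_{e'}\le s]$. Let $I_L$ be the coefficient of their product. Since $\E[\one[U_e\le s](U_e-\frac12)]=-s(1-s)/2$, the pair contributes $-\frac12\int s^2(1-s)^2\,\E[I_L]\,d\mu$ to $\E[\overline{Z_L}\,Y]$.

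In $\TT$, delete $e$ and $e'$, and let $k_1,k_2,k_3$ be the sizes of the open components of their three ends, with $k_2$ in the middle. There the coefficient is
\[I_L^{\TT}=\one[k_1+k_2+k_3\le L]-\one[k_1+k_2\le L]-\one[k_2+k_3\le L]+\one[k_2\le L].\]
Local convergence and the Cauchy--Schwarz inequality give
\[\frac{\sigma_L}{12}\ge\lim_{n\to\infty}\frac{|\E[\overline{Z_L}\,Y]|}n=\frac12\,\bigg|\int s^2(1-s)^2\,\E[I_L^{\TT}]\,d\mu\bigg|.\]
As $L\to\infty$, the bounded variables $I_L^\TT$ tend to the indicator of $\{k_2<\infty,\ k_1=k_3=\infty\}$. This event has probability $q^2F$, which is positive on $\Omega$.
\end{proof}

\subsection{Moments}

Change one of the independent variables in Proposition~\ref{prop:lip}. Then $|N-N'|\le3$ everywhere, and~\eqref{eq:B} gives
\[|D_n-D_n'|=\tfrac12\big|B(\Xi-\Xi',\Xi+\Xi')\big|\le12m.\]
By McDiarmid's inequality,
\[\PP\big(|D_n-\E[D_n]|>xn^{3/2}\big)\le2e^{-x^2/216}\qquad(x>0).\]
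Together with Theorem~\ref{thm:mean}, this shows that every power of $n^{-3/2}(D_n-\frac5{12}n^2)$ is uniformly integrable. Hence all moments converge, and Theorem~\ref{thm:clt} is proved. \qed

\section{Proofs of Theorem~\ref{thm:general} and Corollary~\ref{cor:central}}

\subsection{Arbitrary profiles}

Fix $s$ and $t$. Form the bipartite multigraph whose vertices are the blocks of $T^{(n)}_{\lfloor ms\rfloor}$ and of $\pi R^{(n)}_{\lfloor mt\rfloor}$, and in which each leaf $x\in[n]$ is an edge joining the two blocks $A_x$ and $A_x'$ that contain it. Its number $K$ of components is the number of blocks in the join of the two partitions. This is a bipartite configuration model, and we use its usual branching approximation (compare~\cite{NSW}).

Write $f_s(z)=\sum_kc_kz^k$. For a uniform leaf $x$, the probability that $|A_x|=k$ tends to $kc_k$. Any remaining mass corresponds to blocks of unbounded size. Explore the component of $x$, revealing $\pi$ one value at a time. Each new value is uniform among those not yet used, so it returns to a given block of bounded size with probability $O(1/n)$. This has two consequences. First, for fixed $L$, the component of $x$ has at most $L$ edges and contains a cycle with probability $o(1)$. Second, the probability that it is a given finite tree tends to the corresponding probability for an alternating Galton--Watson tree, grown from both ends of an edge, with the possibly defective offspring generating functions $f_s'$ and $g_t'$. The two sides of that tree are finite with probabilities $u$ and $v$.

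The sum of $1/|A_x|+1/|A_x'|-1$ over the edges $x$ of a tree component is $1$, and at most $n/L$ components have more than $L$ edges. Letting $n\to\infty$ and then $L\to\infty$, we obtain
\[\frac{\E[K]}n\longrightarrow\sum_k\frac{kc_k}k\,v^k+g_t(u)-uv=f_s(v)+g_t(u)-uv.\]
Composing $\pi$ with a transposition changes $K$ by at most $2$. The martingale that reveals the values of $\pi$ one at a time therefore has increments bounded by $2$, so $\Var(K)\le4n$. By~\eqref{eq:Nij}, $N_{\lfloor ms\rfloor,\lfloor mt\rfloor}/n\to C_{f,g}(s,t)$ in probability.

Thus the empirical measure $\nu_n$ of the points $(i/m,w(i)/m)$ converges weakly in probability to a measure $\nu$ with distribution function $C_{f,g}$ and uniform marginals. The discontinuities of the kernel of $B$ form a $\nu\otimes\nu$-null set. Using Proposition~\ref{prop:JH} and~\eqref{eq:B}, we conclude that
\[\frac{d(T^{(n)},\pi R^{(n)})}{m^2}=\frac12B(\nu_n,\nu_n)\longrightarrow\frac12B(\nu,\nu)=\frac12-\int C_{f,g}\,d\nu.\]
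This proves Theorem~\ref{thm:general}. \qed

\subsection{Caterpillars}

Suppose that $\nu_1$ and $\nu_2$ have uniform marginals and distribution functions $C_1\le C_2$. Since $B(\nu_i,\nu_j)=1-2\int C_i\,d\nu_j$ and $B$ is symmetric,
\begin{equation}\label{eq:monotone}
B(\nu_1,\nu_1)\ge B(\nu_2,\nu_1)=B(\nu_1,\nu_2)\ge B(\nu_2,\nu_2).
\end{equation}
This is the well-known monotonicity of Kendall's $\tau$~\cite{Nel}.

Every limit profile satisfies $f_s(z)\le(1-s)z$, with equality for caterpillars. Since $g_t$ is convex and $g_t'(u)=v$, we also have $g_t(u)-uv\le g_t(1-s)-(1-s)v$. Therefore
\begin{equation}\label{eq:compare}
C_{f,g}(s,t)\le s+t-1+g_t(1-s)\le st.
\end{equation}
The first inequality is an equality when the $T^{(n)}$ are caterpillars, and the second when the $R^{(n)}$ are. The distribution function $st$ gives the limit $\frac14$ in Theorem~\ref{thm:general}. Passing to subsequences along which the profiles converge, we deduce the first assertion of Corollary~\ref{cor:central} from~\eqref{eq:monotone} and~\eqref{eq:compare}.

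For the second assertion, recall that the blocks of $\mathbf R_{\lfloor mt\rfloor}$ are obtained by cutting a path at a uniform set of $m-\lfloor mt\rfloor$ edges. So the profile of $\mathbf R$ converges in probability, and hence almost surely along subsequences, to $g_t(z)=(1-t)^2z/(1-tz)$. Since $\mathbf R$ and $\pi\mathbf R$ have the same law, we can apply Theorem~\ref{thm:general} conditionally on $\mathbf R$. The middle term of~\eqref{eq:compare} is now
\[C_0(s,t)=\frac{s^2t}{1-t+st}.\]
By~\eqref{eq:monotone}, the smallest possible limit is the one for $C_0$, which caterpillars attain. Integrating by parts and substituting $a=1/s$ and $b=1/(1-t)$, we find that it equals
\[\iint\partial_sC_0\,\partial_tC_0=\frac12-\iint\frac{s^2(1-t)^2}{(1-t+st)^4}=\frac12-\int_1^\infty\!\!\int_1^\infty\frac{da\,db}{(a+b-1)^4}=\frac13.\]
This completes the proof of Corollary~\ref{cor:central}. \qed

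\section{Open problems}

We do not expect the error term in Theorem~\ref{thm:mean} to be sharp. What is the second term of $\E[D_n]$, and is there an exact formula? It would also be useful to evaluate $\sigma$. The difficulty is that $\sigma$ involves percolation at two points $(s,t)$ simultaneously, whereas~\eqref{eq:param} simplifies only one point at a time.

Corollary~\ref{cor:central} identifies trees whose mean distance to the others is asymptotically least. By Theorem~\ref{thm:general}, finding the largest mean distance is a variational problem over profiles, which we have not solved.

Finally, Abels's theorem holds in every semimodular lattice of finite length. One can therefore ask for the limit shape of the Jordan--H\"older permutation of two random maximal chains in other families, such as the Dowling lattices or the lattices of flats of large graphs.

\end{document}
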